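\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\XX}{\mathsf X}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}

\title{Singular Foliations, Holonomy and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
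\maketitle

\begin{abstract}
We show that a singular foliation, such as the orbit foliation of a Lie algebroid, has a smooth normal form with compact structure group around every embedded leaf with finite outer holonomy. When the holonomy group is compact, the foliation is linearizable. We also extend Thurston's stability theorem to singular leaves. Together these results weaken the hypothesis and strengthen the conclusion of Fernandes' Stability Theorem.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction and Main Definitions}

Two classical theorems describe a regular foliation near a compact leaf. Reeb's theorem gives a normal form when the holonomy is finite. Thurston's theorem \cite{Th} deduces this finiteness from the linear holonomy and the topology of the leaf.

For Lie algebroids, Fernandes \cite{Fe} proved that a compact, transversally stable leaf with finite reduced holonomy is stable, and that the nearby leaves fiber over it. His theorem gives no normal form, and its hypothesis concerns the full nonlinear holonomy. In this paper we remove both limitations. We work in the following setting, where everything is of class $C^\infty$.

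\begin{definition}
A \textsc{singular foliation} on a manifold $M$ is a locally finitely generated, involutive sheaf $\F$ of $C^\infty$-modules of vector fields.
\end{definition}

The orbit foliation of a Lie algebroid $A$ with anchor $\#$ is the case $\F=\#\Gamma(A)$.

Let $L$ be an embedded leaf. Fix a tubular neighborhood $p:U\to L$, with fibers $N_y$, and a point $y_0\in L$. Identify $(N_{y_0},y_0)$ with $(V,0)$, where $V$ is a vector space. The elements of $\F$ tangent to $N_{y_0}$ induce a germ $\T$ of singular foliation at $0$, the \emph{transverse foliation}, whose elements vanish at $0$. The leaf $L$ is \emph{stable} if it has arbitrarily small saturated neighborhoods. It is \emph{transversally stable} if $\{0\}$ is a stable leaf of $\T$.

In Section 1 we recall the \emph{holonomy bundle} $Q\to L$, a connected principal bundle whose structure group $H$ is a finite dimensional Lie group. We call $H$ the \emph{holonomy group} and $\Gamma=\pi_0(H)$ the \emph{outer holonomy group}. Their linear versions $Q^\lin$, $H^\lin$ and $\Gamma^\lin=\pi_0(H^\lin)$ depend only on the linearization of $\F$ along $L$. There are surjections
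\[
\pi_1(L)\longrightarrow\Gamma\longrightarrow\Gamma^\lin ,
\]
and for a Lie algebroid the first one factors through the reduced holonomy of \cite{Fe}. For a regular foliation, $H=\Gamma$ is the usual holonomy group and $Q^\lin$ is the linear holonomy cover.

\begin{definition}
A \textsc{compact model} consists of a connected principal bundle $P\to L$ with compact structure group $K$, together with a faithful action of $K$ on $(V,0)$, linear in suitable coordinates, which preserves $\T$ and has its infinitesimal generators in $\T$. The product foliation $TP\times\T$ then descends to a neighborhood of the zero section of $P\times_KV$. We denote the result by $P\times_K(V,\T)$.
\end{definition}

Our first theorem requires neither compactness of $L$ nor transversal stability.

\begin{main}[Normal Form]\label{A}
Let $L$ be an embedded leaf of a singular foliation $\F$, with $\Gamma$ finite. Then, near $L$, the foliation $\F$ is isomorphic to a compact model $P\times_K(V,\T)$, where $K$ is a maximal compact subgroup of $H$. If $H$ is compact, then $\F$ is linearizable around $L$.
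\end{main}

Our second theorem replaces finite holonomy by finite linear holonomy.

\begin{main}[Stability]\label{B}
Let $L$ be a compact leaf of a singular foliation, with $\Gamma^\lin$ finite. Assume one of the following:
\begin{enumerate}
\item[(a)] no subgroup of finite index of $\Gamma$ maps onto $\Z$;
\item[(b)] $H^1(Q^\lin;\R)=0$.
\end{enumerate}
Then $\Gamma$ is finite, so the normal form of Theorem \ref{A} holds. If $L$ is also transversally stable, it has arbitrarily small saturated neighborhoods of the form $P\times_KW$. Every leaf in such a neighborhood is a bundle over $L$ associated with $P$, whose fiber is a union of at most $|\Gamma|$ leaves of $\T$.
\end{main}

If the reduced holonomy is finite, then $\Gamma^\lin$ is finite and (a) holds. Hence Theorem \ref{B} contains the Stability Theorem of \cite{Fe}. Condition (a) also holds, whatever the foliation, when all finite covers of $L$ have first Betti number zero. For regular foliations, case (b) is Thurston's theorem (see also \cite{CM}). For Lie algebroids our conclusions, like those of \cite{Fe}, concern the orbit foliation and not the bracket of $A$.

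Section 1 sets up holonomy in the form we need. In Section 2 we show that compact groups of holonomy transformations come from actual group actions, and we deduce Theorem \ref{A}. Section 3 contains the proof of Theorem \ref{B} and some examples.

Let us compare these results with earlier work. Stability of singular leaves was first studied by Dazord \cite{Da}. Androulidakis and Zambon \cite{AZ1,AZ2} raised the linearization problem. They showed that, for compact $H$, linearizability is equivalent to $\F$ being induced by a Hausdorff Lie groupoid proper at $y_0$, to which the linearization theorem of \cite{Zu,CS} applies. By Theorem \ref{A}, compactness of $H$ alone suffices. In particular, the analogue of Conn's theorem \cite{Co} holds for singular foliations (Corollary \ref{conn}), as asked in \cite[\S3.5]{LLR}. Levi type normal forms and a classification by principal bundles were obtained for \emph{formal} neighborhoods by Cerveau \cite{Ce}, Laurent-Gengoux and Ryvkin \cite{LR}, and Fischer and Laurent-Gengoux \cite{FL}. The closest smooth result is due to de Melo, Ribeiro dos Santos and Struchiner \cite{MRS}. They obtain a model $P\times_KV$ for singular \emph{Riemannian} foliations with closed infinitesimal leaves and finite outer holonomy. We assume no metric, no groupoid and no analyticity, and in Theorem \ref{A} the transverse foliation is arbitrary.

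\section{Holonomy}

The objects of this section are essentially known. Holonomy transformations were introduced in \cite{AZ2}, their smooth structure comes from \cite{AS,De}, and a formal version of the holonomy bundle appears in \cite{FL}. We give a direct account because we need control over parameters. We use freely that the flow of a (time dependent) vector field in a singular foliation preserves that foliation \cite[Prop.~1.6]{AS}.

\subsection{Admissible Families}

Let $I_0$ be the ideal of germs of functions vanishing at $0$, and let $\g=\T/I_0\T$ be the isotropy Lie algebra. Choose representatives $X_a\in\T$ depending linearly on $a\in\g$, and write $X_a(x)=X(x)a$. By Nakayama's lemma they generate $\T$. For a smooth germ $e:V\to\g$ we have
\begin{equation}\label{min}
X(x)e(x)\equiv0\quad\Longrightarrow\quad e(0)=0 .
\end{equation}
Let $\varphi_a$ be the time one flow of $X_a$, and put $a*x=\varphi_a(x)$. The next estimate is a quantitative form of the period bounding lemma used in \cite{De}.

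\begin{lemma}\label{disp}
If $X_a$ has Lipschitz constant $\ell\le\frac12$ on the arc $\{(\tau a)*x:0\le\tau\le1\}$, then
\[
|X(x)a-(a*x-x)|\le2\ell\,|a*x-x| .
\]
\end{lemma}

\begin{proof}
Gronwall's inequality gives $|(\tau a)*x-x|\le2\tau|X(x)a|$. Integrating the flow equation, we get $|a*x-x-X(x)a|\le\ell|X(x)a|$. Hence $|X(x)a|\le2|a*x-x|$, and the estimate follows.
\end{proof}

For a parameter manifold $S$, maps of $(s,x)\in S\times V$ will be smooth germs along $S\times\{0\}$.

\begin{definition}
A family $(f_s)_{s\in S}$ of germs of diffeomorphisms of $(V,0)$ is \textsc{admissible} if $(s,x)\mapsto(s,f_s(x))$ preserves $TS\times\T$. A \textsc{logarithm} of the family is a $\g$-valued map $e$ with $f_s(x)=e(s,x)*x$.
\end{definition}

Admissibility means that there are smooth maps $F(s,x)\in GL(\g)$ and $\theta(s,x):T_sS\to\g$ such that
\begin{equation}\label{adm}
d_xf_s\,X(x)=X(f_s(x))F(s,x),\qquad \partial_sf_s(x)=X(f_s(x))\theta(s,x).
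\end{equation}
By (\ref{min}), $F(s,0)$ and $\theta(s,0)$ are uniquely determined. Compositions, inverses and reparametrizations of admissible families are admissible.

The family $(\varphi_a)_{a\in\g}$ is admissible, being the time one flow of an element of $T\g\times\T$. Denote its form $\theta$ by $\Theta(a,x)$, so that $\Theta(0,0)=1$. By the implicit function theorem, there is an open ball $\g_\delta\subset\g$ about $0$ with the following property. For $a,a'\in\g_\delta$ and small $x$, the map $\Theta(a,x)$ is invertible and there is $c=c(a,a',x)\in\g$, smooth in its arguments and with $\|d_0X_c\|<\frac14$, for which the solution of
\begin{equation}\label{geo}
\dot a(\tau)=\Theta(a(\tau),x)^{-1}c,\qquad a(0)=a,
\end{equation}
satisfies $a(1)=a'$. By (\ref{adm}), this solution has $a(\tau)*x=(\tau c)*(a*x)$. We call a logarithm \emph{small} if $e(s,0)\in\g_\delta$ for all $s$.

\begin{lemma}\label{log}
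\begin{enumerate}
\item[(i)] Every smooth $e(s,x)$ is a logarithm of an admissible family.
\item[(ii)] If $(f_s)$ is admissible, any small logarithm $e_0$ of $f_{s_0}$ extends to a small logarithm for $s$ near $s_0$. If $S=[0,1]$, $s_0=0$ and $\theta(s,0)\equiv0$, it extends over all of $S$, with $e(s,0)$ constant.
\item[(iii)] Two small logarithms of the same family agree at $x=0$, and they are joined by a smooth path of small logarithms of that family.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $f_s(x)=e(s,x)*x$ we have
\[
d_xf_s=d_x\varphi_a|_{a=e}+X(f_s(x))\Theta\,d_xe,\qquad \partial_sf_s=X(f_s(x))\Theta\,\partial_se .
\]
Since $X(0)=0$, each $f_s$ is a germ of diffeomorphism, and (\ref{adm}) holds with $F(s,0)$ invertible.

(ii) In a chart centered at $s_0$, solve
\[
\frac{de}{d\tau}=\Theta(e,x)^{-1}\theta(\tau s,x)s,\qquad e|_{\tau=0}=e_0(x).
\]
The solution exists up to $\tau=1$ for small $s$ and $x$. In the second case it is constant for $x=0$, so it exists for all $s$ and small $x$. The curves $e*x$ and $f_{\tau s}(x)$ start at the same point, and both solve $\dot y=X(y)\theta(\tau s,x)s$. Hence they coincide.

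(iii) Given small logarithms $e$ and $e'$, put $c=c(e(s,x),e'(s,x),x)$. Then $c*f_s(x)=f_s(x)$, so Lemma \ref{disp} gives $X(f_s(x))c=0$ for small $x$. Thus every point of the path (\ref{geo}) is a logarithm of the family. By (\ref{min}), $c$ vanishes at $x=0$, so the path is constant there.
\end{proof}

\subsection{Holonomy Transformations}

A \emph{null path} is an admissible family over $[0,1]$ with $\theta(s,0)\equiv0$. At $x=0$, the form associated with a composition $f_sf'_s$ is $\theta+F\theta'$. Hence null paths form a group, which contains the constant paths. The endpoints of the null paths starting at the identity therefore form a normal subgroup $\N$ of the group $\Aut(\T)$ of germs of automorphisms of $\T$ fixing $0$. We set
\[
G=\Aut(\T)/\N,\qquad \exp a=[\varphi_a].
\]
For $a\in\g_\delta$ we have
\begin{equation}\label{chart}
[f]=\exp a\quad\Longleftrightarrow\quad f\text{ has a logarithm $e$ with }e(0)=a .
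\end{equation}
Indeed, the direct implication is Lemma \ref{log}(ii), applied to a null path from $\varphi_a$ to $f$. For the converse, use the null path with logarithm $(1-s)a+se(x)$. In particular the elements of $\N$ are tangent to the identity, so $\rho[f]=d_0f$ defines a representation $\rho:G\to GL(V)$.

\begin{proposition}\label{lie}
$G$ is a Lie group, possibly with uncountably many components, with exponential map $\exp:\g\to G$. For every admissible family, the map $s\mapsto[f_s]$ is smooth, $\Ad_{[f_s]}=F(s,0)$, and the differential of this map is $\theta(s,0)$ wherever $[f_s]=1$.
\end{proposition}

\begin{proof}
By (\ref{chart}) and Lemma \ref{log}(iii), $\exp$ is injective on $\g_\delta$. By Lemma \ref{log}(ii), for any admissible family the set of $s$ with $[f_s]\in\exp(\g_\delta)$ is open, and $\exp^{-1}[f_s]=e(s,0)$ is smooth on it. Applying this to $\varphi_a\varphi_b^{-1}$ and to $f\varphi_af^{-1}$, we see that the group operations and all conjugations are smooth near $1$ in the chart $\exp$. The translates of this chart therefore make $G$ a Lie group, and $s\mapsto[f_s]$ is smooth.

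The formula for the differential follows from $\theta(s,0)=\Theta(e(s,0),0)\,\partial_se(s,0)$. Applied to $\varphi_{\tau a}$ it identifies the exponential map, and applied to $f\varphi_{\tau a}f^{-1}$ it gives the formula for $\Ad$.
\end{proof}

It follows that the Lie algebra of $G$ is $\g$, with the opposite bracket, and that $\rho$ is smooth. Also, every smooth map into $G$ lifts locally to an admissible family, of the form $\varphi_{a(s)}f$.

\subsection{Patching}

Let $\N_S$ be the sheaf on $S$ of admissible families with values in $\N$.

\begin{lemma}\label{patch}
\begin{enumerate}
\item[(i)] An admissible family with $[f_s]\in\exp(\g_\delta)$ for all $s\in S$ has a small logarithm over all of $S$.
\item[(ii)] A sheaf of sets on $S$ which is locally isomorphic to $\N_S$ has a global section.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose compact sets $Y_m\subset O_m$, $m\ge1$, whose interiors cover $S$. Here $O_m$ is an open set over which a small logarithm exists in case (i), and over which the sheaf is isomorphic to $\N_S$ in case (ii). Suppose the required object has been built on an open set $W$ containing $Y=Y_1\cup\dots\cup Y_{m-1}$. Let $\chi:S\to[0,1]$ be smooth, supported in $W$ and equal to $1$ near $Y$. It suffices to find an object over $O_m$ which agrees with the given one on the interior of $\{\chi=1\}$. Gluing then extends the object to a neighborhood of $Y\cup Y_m$ without changing it near $Y$, and we conclude by induction.

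For (i), let $e^\tau$ be the path of Lemma \ref{log}(iii), over $W\cap O_m$, from a small logarithm $e^0$ on $O_m$ to the given one. Take $e^{\chi(s)}(s,x)$, extended by $e^0$.

For (ii), the given section is, over $W\cap O_m$, an admissible family in $\N$. By (i) it has a logarithm $e$ with $e(s,0)=0$. Take the family with logarithm $\chi(s)e(s,x)$, extended by the identity.
\end{proof}

\subsection{The Holonomy Bundle}

A \emph{trivialization} over an open set $O\subset L$ is a family of germs of diffeomorphisms $\psi_y:(V,0)\to(N_y,y)$ such that $(y,x)\mapsto\psi_y(x)$ takes $TO\times\T$ to $\F$. Trivializations exist around every point by the splitting theorem \cite{Da,Fe,AS}: one lifts coordinate vector fields of $L$ to $p$-projectable fields $Y_i\in\F$, and moves a fiber by the time one flows of $\sum y_iY_i$.

Let $\widehat Q_y$ be the set of germs of foliated isomorphisms $(V,0)\to(N_y,y)$, modulo $\N$. Two trivializations differ by an admissible family, so $\widehat Q\to L$ is a principal $G$-bundle.

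\begin{definition}
The \textsc{holonomy bundle} $Q$ is the component of $\widehat Q$ containing the class of the identity of $N_{y_0}$. The \textsc{holonomy group} $H$ is the open subgroup of $G$ preserving $Q$. We put
\[
H_1=H\cap\ker\rho,\qquad H^\lin=H/H_1,\qquad Q^\lin=Q/H_1 .
\]
\end{definition}

Thus $\Gamma=\pi_0(H)$ is the image of the monodromy $\pi_1(L)\to\pi_0(G)$ of $\widehat Q$. As one sees in a trivialization, $Q^\lin$ consists of the frames of the normal bundle which can be reached from the base frame by the linearized flows of $\F$.

For a Lie algebroid, the holonomy of an $A$-path in \cite{Fe} is obtained by integrating a time dependent section whose anchor is $p$-projectable. The underlying flow, restricted to $N_{y_0}$, gives a path in $Q$ over the base path. Moreover, inner automorphisms of the transverse algebroid cover flows of $\T$, whose classes lie in the identity component of $G$. Hence $\pi_1(L)\to\Gamma$ factors through the reduced holonomy, as stated in the introduction.

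\begin{remark}
By \cite{AZ2}, $H$ is the isotropy group at $y_0$ of the holonomy groupoid of \cite{AS}. Our proofs do not use this identification.
\end{remark}

\section{The Normal Form}

\subsection{Compact Groups of Holonomy Transformations}

Elements of $G$ act on $V$ only modulo $\N$. We now show that for compact subgroups this ambiguity can be removed.

\begin{theorem}[Lifting]\label{lift}
Let $K\subset G$ be a compact subgroup. There is a germ of diffeomorphism $\sigma$ of $(V,0)$, tangent to the identity, such that $\alpha_g=\sigma\rho(g)\sigma^{-1}$, $g\in K$, is an admissible family with $[\alpha_g]=g$.
\end{theorem}

For $\T=0$ this is Bochner's linearization theorem. In general, logarithms are not unique and their composition need not be associative, so the averaging of \cite{Zu} is not available. We use instead a reduction of Lyapunov--Schmidt type. We solve part of the equations by the inverse function theorem, and then bound the remaining defect by a small multiple of itself.

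\begin{proof}
We write $gv=\rho(g)v$ for $v\in V$ and $ga=\Ad_ga$ for $a\in\g$. Integrals are taken with respect to normalized Haar measure. For a function $w$ on $K$ with values in $V$ or $\g$, set
\[
\langle w\rangle=\int g^{-1}w_g\,dg,\qquad (Ew)_g=g\langle w\rangle .
\]
The operator $E$ is a projection.

\emph{Step 1: the unknowns.} By Lemma \ref{patch}(ii), applied to the sheaf of admissible lifts of $K\to G$, there is an admissible family $(f_g)_{g\in K}$ with $[f_g]=g$. For $g,h\in K$ and small $a,a',a''\in\g$, the admissible family
\[
\varphi_af_g\,\varphi_{a'}f_h\,(\varphi_{a''}f_{gh})^{-1}
\]
has class $\exp(a)\exp(ga')\exp(-a'')$. By Lemma \ref{patch}(i) it has a small logarithm $\kappa$, and
\begin{equation}\label{kappa}
\kappa(g,h,a,a',a'';0)=a+ga'-a''+O\big(|(a,a',a'')|^2\big).
\end{equation}

Let $Z=C^1(K,V)\times C^1(K^2,\g)$. For small $z=(u_g,b_{g,h})\in Z$, define
\begin{align*}
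\phi_{g,h}&=\varphi_{b_{g,h}}f_{gh^{-1}},\qquad D_{g,h}=\phi_{g,h}(u_h)-u_g,\\
c_{g,h,k}&=\kappa\big(gh^{-1},hk^{-1},b_{g,h},b_{h,k},b_{g,k};\phi_{g,k}(u_k)\big).
\end{align*}
Our goal is to make the defect $D$ vanish. By the definition of $\kappa$,
\begin{equation}\label{tri}
\phi_{g,h}(u_h+D_{h,k})=c_{g,h,k}*(u_g+D_{g,k}).
\end{equation}
We introduce the averages
\[
m_g=\int D_{g,h}\,dh,\quad \beta_g=\int b_{g,h}\,dh,\quad
\bar c_{g,h}=\int c_{g,h,k}\,dk,\quad \lambda_g=\int\bar c_{g,h}\,dh .
\]

Fix a map $F$ as in (\ref{adm}) for the family $\varphi_af_g$. Let $F_{g,h}$ be its value at the parameter $(b_{g,h},gh^{-1})$ and the point $u_h$. Define operators on $C^0(K,\g)$ and $C^0(K,V)$ by
\[
(Tw)_g=\int F_{g,h}\,w_h\,dh,\qquad (T'w)_g=\int d_{u_h}\phi_{g,h}\,w_h\,dh .
\]
They depend smoothly on $z$, and both equal $E$ at $z=0$. So for small $z$ we have the Riesz projections
\[
\Pi=\frac1{2\pi i}\oint(\xi-T)^{-1}d\xi,\qquad \Pi'=\frac1{2\pi i}\oint(\xi-T')^{-1}d\xi ,
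\]
taken along $|\xi-1|=\frac12$. They are real, depend smoothly on $z$, and equal $E$ at $z=0$.

\emph{Step 2: the reduced equations.} Given $v\in V$, consider the system
\begin{gather}
\langle u\rangle=v,\qquad (1-E)m=0,\label{eq1}\\
\bar c_{g,h}-\lambda_g=0,\qquad \langle\Pi\lambda\rangle=0,\qquad (1-E)\beta=0.\label{eq2}
\end{gather}
The unknowns enter only as arguments of fixed smooth maps. Hence the left hand sides define a smooth map, vanishing at $0$, from a neighborhood of $0$ in $Z$ to
\[
V\times\ker E\times Z_0\times\g\times\ker E .
\]
Here the kernels are taken in $C^1$, and $Z_0\subset C^1(K^2,\g)$ consists of the functions with mean zero in the second variable.

We claim that the differential of this map at $0$ is invertible. Since $a*0=0$, the linear part of $D_{g,h}$ is $gh^{-1}u_h-u_g$. So the linear part of (\ref{eq1}) is $(\langle u\rangle,-(1-E)u)$, which does not involve $b$ and is an isomorphism in $u$. For $u=0$, by (\ref{kappa}), the linear part of $\bar c_{g,h}$ is $b_{g,h}+gh^{-1}\beta_h-\beta_g$, and that of $\lambda$ is $E\beta$. The linear part of (\ref{eq2}) is then
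\[
\big(b_{g,h}-\beta_g+gh^{-1}\beta_h-(E\beta)_g,\ \ \langle\beta\rangle,\ \ (1-E)\beta\big).
\]
The last two entries prescribe $\beta$, and the first then prescribes $b-\beta\in Z_0$. This proves the claim.

Hence for small $v$ the system has a unique small solution $z(v)$. It is smooth in $v$, with $z(0)=0$ and $u_g(v)=gv+O(|v|^2)$.

For $l\in K$, let $R_lz=(u_{gl},b_{gl,hl})$. This substitution translates $D$, $c$ and their averages on the right by $l$, and it conjugates $T$ and $\Pi$ by the same translation. Moreover $\langle R_lw\rangle=l\langle w\rangle$, and $R_l$ commutes with $E$. By uniqueness, $z(lv)=R_lz(v)$. Setting $\sigma(v)=u_1(v)$, we obtain
\begin{equation}\label{equiv}
u_g(v)=\sigma(gv),\qquad d_0\sigma=1 .
\end{equation}

\emph{Step 3: the defect vanishes.} Let $z=z(v)$, $\eps=\|z\|$ and $\Delta=\sup|D_{g,h}|$. The estimates below are in the supremum norm, with constants independent of $v$. Note that $c$ and $\Delta$ are $O(\eps)$, and that $d\phi_{g,h}=gh^{-1}+O(\eps)$ within distance $O(\eps)$ of $0$.

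Put $y=u_g+D_{g,k}$. By (\ref{tri}),
\[
c_{g,h,k}*y-y=D_{g,h}+gh^{-1}D_{h,k}-D_{g,k}+O(\eps\Delta),
\]
which is $O(\Delta)$. Apply Lemma \ref{disp} with $\ell=O(\eps)$, and use $X(y)=X(u_g)+O(\Delta)$. This gives
\begin{equation}\label{bianchi}
X(u_g)c_{g,h,k}=D_{g,h}+gh^{-1}D_{h,k}-D_{g,k}+O(\eps\Delta).
\end{equation}
Write $(\XX w)_g=X(u_g)w_g$. Now average (\ref{bianchi}) over $k$, using $gh^{-1}m_h=m_g$ from (\ref{eq1}) and $\bar c_{g,h}=\lambda_g$ from (\ref{eq2}). We find
\begin{equation}\label{D}
D_{g,h}=(\XX\lambda)_g+O(\eps\Delta),\qquad\text{and hence}\qquad m=\XX\lambda+O(\eps\Delta).
\end{equation}

It remains to estimate $m$. By (\ref{adm}) we have $d_{u_h}\phi_{g,h}\,X(u_h)=X(u_g+D_{g,h})F_{g,h}$, so $T'\XX-\XX T=O(\Delta)$. Integrating the identity
\begin{equation}\label{res}
(\xi-T')^{-1}\XX-\XX(\xi-T)^{-1}=(\xi-T')^{-1}(T'\XX-\XX T)(\xi-T)^{-1}
\end{equation}
gives $\Pi'\XX-\XX\Pi=O(\Delta)$. By (\ref{eq2}), $E\Pi\lambda=0$. Thus $\Pi\lambda=(\Pi-E)\Pi\lambda$, which forces $\Pi\lambda=0$ for small $\eps$. Since $m=O(\Delta)$, $\lambda=O(\eps)$ and $\Pi'=E+O(\eps)$, we conclude that
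\[
m=Em=\Pi'm+O(\eps\Delta)=\Pi'\XX\lambda+O(\eps\Delta)=\XX\Pi\lambda+O(\eps\Delta)=O(\eps\Delta).
\]
Now (\ref{D}) gives $\Delta=O(\eps\Delta)$. Therefore $\Delta=0$ for all small $v$.

\emph{Step 4: conclusion.} By (\ref{equiv}), the equation $D_{g,1}=0$ reads
\[
\alpha_g(x)=b_{g,1}(\sigma^{-1}x)*f_g(x).
\]
Since $b$ vanishes at $v=0$, we have $\alpha_g\in\Aut(\T)$ and $[\alpha_g]=g$. The map $v\mapsto b(v)$ is smooth with values in $C^1$, so we may differentiate in $g$ at $g=1$ and obtain coefficients which are smooth in $x$. By (\ref{adm}), the infinitesimal generators of the action $\alpha$ then lie in $\T$. Near any $g_0\in K$, the family $\alpha_{\exp(\zeta)g_0}$ is the composition of $\alpha_{g_0}$ with the time one flows of these generators. Hence it is admissible.
\end{proof}

\subsection{Proof of the Normal Form Theorem}

\begin{proof}[Proof of Theorem \ref{A}]
A Lie group $H$ with finitely many components has a maximal compact subgroup $K$, and $H/K$ is diffeomorphic to a Euclidean space \cite[Ch.~XV]{Ho}. Hence $Q$ reduces to a principal $K$-bundle $P\subset Q$. Since $K\to H$ is a homotopy equivalence, $P$ is connected and $\pi_0(K)=\Gamma$. Let $K$ act on $V$ by the action $\alpha$ of Theorem \ref{lift}. It is linear in the coordinates $\sigma^{-1}$, and it is faithful because $[\alpha_g]=g$. This defines a compact model.

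For $O\subset L$ open, let $\mathcal S(O)$ be the set of germs, along the zero section, of foliated isomorphisms
\[
\Psi:P|_O\times_K(V,\T)\longrightarrow(U,\F)
\]
such that, for each $y\in O$ and $q\in P_y$, the map $x\mapsto\Psi[q,x]$ sends $(V,0)$ to $(N_y,y)$ and represents $q$. Since $[\alpha_g]=g$, this condition holds at $qg$ as soon as it holds at $q$.

Take a local section $q(y)$ of $P$ and a trivialization $\psi$. Then $q(y)=[\psi_y]\gamma(y)$, with $\gamma$ a smooth map into $G$. Composing $\psi$ with a local admissible lift of $\gamma$, we may assume that $q(y)=[\psi_y]$. The sections of $\mathcal S$ are then exactly the maps
\[
\Psi[q(y),x]=\psi_y(n_y(x)),
\]
where $n$ is a section of $\N_L$. So the sheaf $\mathcal S$ is locally isomorphic to $\N_L$. By Lemma \ref{patch}(ii) it has a global section, which is the required isomorphism.

Suppose finally that $H$ is compact, so that $K=H$. By Proposition \ref{lie}, the generator of $\alpha$ associated with $\zeta\in\g$ has class $\zeta$ in $\T/I_0\T$. By Nakayama's lemma, these linear vector fields generate $\T$. The model is thus generated by linear vector fields on the vector bundle $P\times_KV$, so it coincides with its linearization.
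\end{proof}

\subsection{Consequences}

The first corollary is the analogue for singular foliations of the theorems of Conn \cite{Co} and of Monnier and Zung \cite{MZ}. Its formal counterpart is due to Cerveau \cite{Ce}.

\begin{corollary}\label{conn}
Let $\T$ be a germ of singular foliation vanishing at $0$. Every compact semisimple subalgebra of $\g=\T/I_0\T$ lifts to a subalgebra of $\T$ which is linear in suitable smooth coordinates. If $\g$ itself is compact semisimple, then $\T$ is smoothly linearizable.
\end{corollary}

\begin{proof}
By Weyl's theorem, the subalgebra generates a compact subgroup of $G$. The generators of the action given by Theorem \ref{lift} form the required lift. If the subalgebra is all of $\g$, they generate $\T$.
\end{proof}

The next corollary was proved in \cite{LR} for formal neighborhoods, when the linear parts vanish.

\begin{corollary}\label{product}
Let $L$ be a simply connected embedded leaf. If the linear parts of the elements of $\T$ have only real eigenvalues, then $\F$ is isomorphic to $TL\times\T$ near $L$.
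\end{corollary}

\begin{proof}
Here $\Gamma$ is trivial, so $K$ is connected. Its generators belong to $\T$, and they are semisimple with imaginary eigenvalues. Hence they vanish, and $K$ is trivial.
\end{proof}

\section{Stability}

\subsection{The Kernel of Linear Holonomy}

Thurston \cite{Th} observed that the displacements of germs tangent to the identity are additive to leading order. We combine his observation with the method of Section 2, which allows us to deal with relations that hold only modulo $\N$.

\begin{theorem}\label{thurston}
Let $B\subset\ker\rho$ be a closed subgroup of $G$ with $\pi_0(B)$ finitely generated. If every continuous homomorphism $B\to\R$ is zero, then $B$ is trivial.
\end{theorem}

\begin{proof}
\emph{Step 1: a finite set of relations.} Let $\mathfrak b$ be the Lie algebra of $B$. Choose a ball $W\subset\mathfrak b\cap\g_\delta$ about $0$ on which $\|\Ad_{\exp\zeta}-1\|<\frac12$. In the real vector space with basis $(\e_g)_{g\in B}$, we call \emph{relations} the expressions of the following two types:
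\[
\text{(I)}\ \ \e_g+\e_h-\e_{gh};\qquad
\text{(II)}\ \ \sum_it_i\e_{g_i},\ \text{ where } g_i=\exp\zeta_i,\ \zeta_i\in W,\ \sum_it_i\zeta_i=0 .
\]
A linear functional which kills all relations is a homomorphism $\eta:B\to\R$ such that $\eta\circ\exp$ is linear on $W$. It is continuous, and therefore zero. So the relations span the whole space.

Choose a finite symmetric set $\Sigma_0\subset B$ which generates $\pi_0(B)$ and contains $1$ and the exponentials of a basis of $\mathfrak b$ lying in $W$. Write each $g\in B$ as a word in $\Sigma_0\cup\exp W$. Let $\Sigma(g)$ consist of $\Sigma_0$, the letters of this word and its partial products. For every $h\in\Sigma(g)$, the vector $\e_h$ lies in the span of $(\e_k)_{k\in\Sigma_0}$ modulo relations involving only elements of $\Sigma(g)$.

Now express each $\e_k$, $k\in\Sigma_0$, as a combination of relations. Let $\Sigma$ be the union of the sets $\Sigma(g)$ over the finitely many $g$ occurring in these relations. We obtain finitely many relations $r$, involving only elements of $\Sigma$, and real numbers $\ell_{g,r}$ such that
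\begin{equation}\label{span}
\e_g=\sum_r\ell_{g,r}\,r\qquad(g\in\Sigma).
\end{equation}

\emph{Step 2: the defect.} Choose representatives $f_g$ of the elements $g\in\Sigma$. For small $b\in\g^\Sigma$ and $x\in V$, put
\[
\phi_g=\varphi_{b_g}f_g,\qquad D_g=\phi_g(x)-x,\qquad \Delta=\max_g|D_g|,\qquad \eps=|b|+|x| .
\]
To each of our relations we attach a smooth function $c_r(b,x)\in\g$ with $c_r(0,0)=0$ and
\begin{equation}\label{cr}
X(x)c_r=r(D)+O(\eps\Delta),
\end{equation}
where $r(D)$ is obtained from $r$ by substituting $D_g$ for $\e_g$.

For type (I), take a small logarithm of the family $\phi_g\phi_h\phi_{gh}^{-1}$, parametrized by $b$, and evaluate it at the point $\phi_{gh}(x)$. Then $\phi_g(x+D_h)=c_r*(x+D_{gh})$. Since $\rho(g)=1$, the argument which gave (\ref{bianchi}) gives (\ref{cr}).

For type (II), take small logarithms $e_i(b,x)$ of the families $\phi_{g_i}$, so that $e_i(0,0)=\zeta_i$, and put $c_r=\sum t_ie_i$. The field $X_{\zeta_i}$ has zero linear part, because $B\subset\ker\rho$. Hence $X_{e_i}$ has Lipschitz constant $O(\eps)$ within distance $O(\eps)$ of $0$. Lemma \ref{disp} gives $X(x)e_i=D_{g_i}+O(\eps\Delta)$, and (\ref{cr}) follows.

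Define $\lambda\in\g^\Sigma$ by $\lambda_g=\sum_r\ell_{g,r}c_r$. Let $\XX:\g^\Sigma\to V^\Sigma$ act by $X(x)$ on each component. By (\ref{span}) and (\ref{cr}),
\begin{equation}\label{D2}
D=\XX\lambda+O(\eps\Delta),\qquad \lambda=O(\eps).
\end{equation}

\emph{Step 3: the linearized operator.} Let $\omega(t)=\log t/(t-1)$, regarded as a power series in $t-1$. For a tuple $A=(A_g)_{g\in\Sigma}$ of endomorphisms of a vector space and a tuple $w$ of vectors, set
\[
r^A(w)=w_g+A_gw_h-w_{gh}\qquad\text{or}\qquad r^A(w)=\sum_it_i\,\omega(A_{g_i})w_{g_i},
\]
according to the type of $r$. Put $(J^Aw)_g=\sum_r\ell_{g,r}\,r^A(w)$. By (\ref{span}), $J^A$ is the identity when all $A_g=1$. The formula for the differential of $\exp$ gives
\[
\exp^{-1}(\exp(a)\exp\zeta)=\zeta+\omega(\Ad_{\exp\zeta})a+O(|a|^2).
\]
Together with the expansion (\ref{kappa}), this shows that $\partial_b\lambda(0,0)=J^{\Ad}$.

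Let $F_g(b,x)$ be the map $F$ of (\ref{adm}) for the family $\phi_g$. Let $J$ and $J'$ be the operators $J^A$ for $A_g=F_g$ and $A_g=d_x\phi_g$, respectively. Then $J=J^{\Ad}+O(\eps)$ and $J'=1+O(\eps)$. We have
\[
d_x\phi_g\,X(x)=X(x+D_g)F_g=X(x)F_g+O(\Delta).
\]
Applying this term by term in the series $\omega$, we get $J'\XX-\XX J=O(\Delta)$.

Take a circle about $0$, of radius less than $\frac12$, which leaves all nonzero eigenvalues of $J^{\Ad}$ outside. Let $\Pi$ be the corresponding Riesz projection of $J$, and $\Pi_0$ its value at $(0,0)$. The corresponding projection of $J'$ is zero. So identity (\ref{res}), applied to $J$ and $J'$, yields
\begin{equation}\label{XPi}
\XX\Pi=O(\Delta).
\end{equation}

\emph{Step 4: conclusion.} The operator $J^{\Ad}$ is invertible on $\ker\Pi_0$. By the implicit function theorem, the equation
\[
(1-\Pi_0)(1-\Pi)\lambda=0
\]
has a smooth solution $b(x)\in\ker\Pi_0$ with $b(0)=0$. Along this solution, $w=(1-\Pi)\lambda$ satisfies $w=(\Pi_0-\Pi)w$. Hence $w=0$, that is, $\lambda=\Pi\lambda$. By (\ref{D2}) and (\ref{XPi}) we get $\Delta=O(\eps\Delta)$, so $\Delta=0$ for small $x$.

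This means that $f_g(x)=(-b_g(x))*x$. By (\ref{chart}), every $g\in\Sigma$ equals $1$. By the choice of $\Sigma_0$, both $\mathfrak b$ and $\pi_0(B)$ are trivial.
\end{proof}

\begin{corollary}\label{indic}
Every nontrivial finitely generated subgroup of $\pi_0(H_1)$ maps onto $\Z$.
\end{corollary}

\begin{proof}
Such a subgroup is isomorphic to $\pi_0(B)$ for some closed subgroup $B\subset H_1$, for instance its preimage. Choose such a $B$ of least dimension. By Theorem \ref{thurston} there is a nonzero continuous homomorphism $\eta:B\to\R$. If $\eta$ were nonzero on the identity component, then $B=\ker\eta\rtimes\R$, so $\pi_0(\ker\eta)\cong\pi_0(B)$, contradicting minimality. So $\eta$ factors through $\pi_0(B)$. Its image is a nonzero finitely generated subgroup of $\R$, which maps onto $\Z$.
\end{proof}

\subsection{Proof of the Stability Theorem}

\begin{proof}[Proof of Theorem \ref{B}]
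Since $L$ is compact, $\Gamma$ is finitely generated. Consider the exact sequence
\[
\pi_1(H^\lin)\longrightarrow\pi_0(H_1)\longrightarrow\Gamma\longrightarrow\Gamma^\lin\longrightarrow1 .
\]
The image $\Lambda$ of the first map is a finitely generated abelian group. Call a subgroup $\Xi\subset\pi_0(H_1)$ \emph{large} if its image has finite index in $\Gamma$. Large subgroups are finitely generated, and $\pi_0(H_1)$ is large because $\Gamma^\lin$ is finite.

Assume (a). Choose a large $\Xi$ for which $\Xi\cap\Lambda$ has least rank, and suppose that $\Xi\ne1$. Corollary \ref{indic} gives a surjection $\eta:\Xi\to\Z$. By (a), $\eta$ does not factor through the image of $\Xi$ in $\Gamma$, so it is nonzero on $\Xi\cap\Lambda$. Then $\ker\eta\cdot(\Xi\cap\Lambda)$ has finite index in $\Xi$. Thus $\ker\eta$ is large and meets $\Lambda$ in a group of smaller rank, a contradiction. Hence $\Xi=1$, and $\Gamma$ is finite.

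Assume (b). Since $Q\to Q^\lin$ is a connected principal $H_1$-bundle, $\pi_0(H_1)$ is a quotient of $\pi_1(Q^\lin)$. So it does not map onto $\Z$, and it is trivial by Corollary \ref{indic}. Hence $H_1$ is connected, and $\Gamma=\Gamma^\lin$ is finite.

In both cases Theorem \ref{A} applies. As $L$ is compact, it identifies an open neighborhood of $L$ with $P\times_KV_0$, for a $K$-invariant ball $V_0\subset V$ on which $K$ preserves $\T$ and has its generators in $\T$. Since $P$ is connected, the leaves of this model are the sets $P\times_K(K\cdot S)$, where $S$ is a leaf of $\T$ in $V_0$. The identity component of $K$ preserves $S$, so $K\cdot S$ is a union of at most $|\Gamma|$ leaves.

Suppose that $L$ is transversally stable. Take a saturated neighborhood $W_0$ of $0$ inside a smaller invariant ball, as small as we please, and put $W=K\cdot W_0$. Then $P\times_KW$ is a union of leaves of the model, and it has compact closure in $P\times_KV_0$. An integral curve of $\F$ starting in it therefore never leaves the model. So $P\times_KW$ is saturated in $M$, and its leaves are leaves of $\F$.
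\end{proof}

Combining our results gives a criterion in which all hypotheses are of first order, and transversal stability is not assumed.

\begin{corollary}
Let $L$ be a compact leaf of a Lie algebroid. Assume that $Q^\lin$ is compact, that $H^1(Q^\lin;\R)=0$, and that the kernel $\mathfrak n$ of the representation of $\ker\#_{y_0}$ on the normal space satisfies $[\mathfrak n,\mathfrak n]=\mathfrak n$. Then the orbit foliation is linearizable around $L$, and $L$ is stable.
\end{corollary}

\begin{proof}
By case (b) above, $H_1$ is connected. Its Lie algebra is a quotient of $\mathfrak n$, so $H_1$ is trivial by Theorem \ref{thurston}. Thus $H=H^\lin$ is compact, and the foliation is linearizable by Theorem \ref{A}. The transverse foliation is generated by the action of $H$, so invariant balls are saturated and Theorem \ref{B} gives stability.
\end{proof}

\subsection{Examples}

\begin{example}
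Conditions (a) and (b) cannot both be dropped. The suspension of the germ $x\mapsto x+x^2$ has a transversally stable leaf $L=S^1$ with trivial linear holonomy, and this leaf is not stable.
\end{example}

\begin{example}
Let $L$ be compact with $\pi_1(L)=SL_3(\Z)$. Subgroups of finite index of this group have finite abelianization, so (a) holds for every foliation having $L$ as a leaf. The reduced holonomy need not be finite. Let $E\to L$ be the flat bundle given by the standard representation on $\R^3$, and let $A$ be the product of $TL\ltimes E$ with the transformation algebroid $\mathfrak{so}(3)\ltimes\R^3$. The leaf $L\times\{0\}$ satisfies the hypotheses of Theorem \ref{B}. Its reduced holonomy acts through $SL_3(\Z)$ on the center of the isotropy algebra, so it is infinite.
\end{example}

\begin{example}
Let $\T$ be generated by $y\,\partial_x-x^3\partial_y$ on $\R^2$. The origin is stable, since $2y^2+x^4$ is a first integral. The linear part is nonzero and nilpotent, so $\T$ is neither linearizable nor Riemannian. By Corollary \ref{product}, every singular foliation with this transverse foliation is a product near a simply connected embedded leaf.
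\end{example}

\begin{thebibliography}{99}
\bibitem{AS} I.~Androulidakis and G.~Skandalis, The holonomy groupoid of a singular foliation, \emph{J. Reine Angew. Math.} \textbf{626} (2009), 1--37.
\bibitem{AZ1} I.~Androulidakis and M.~Zambon, Smoothness of holonomy covers for singular foliations and essential isotropy, \emph{Math. Z.} \textbf{275} (2013), 921--951.
\bibitem{AZ2} I.~Androulidakis and M.~Zambon, Holonomy transformations for singular foliations, \emph{Adv. Math.} \textbf{256} (2014), 348--397.
\bibitem{Ce} D.~Cerveau, Distributions involutives singuli\`eres, \emph{Ann. Inst. Fourier} \textbf{29} (1979), 261--294.
\bibitem{Co} J.~Conn, Normal forms for smooth Poisson structures, \emph{Ann. of Math.} \textbf{121} (1985), 565--593.
\bibitem{CM} M.~Crainic and I.~M\u{a}rcu\c{t}, Reeb--Thurston stability for symplectic foliations, arXiv:1307.4363.
\bibitem{CS} M.~Crainic and I.~Struchiner, On the linearization theorem for proper Lie groupoids, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{46} (2013), 723--746.
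\bibitem{Da} P.~Dazord, Feuilletages \`a singularit\'es, \emph{Indag. Math.} \textbf{47} (1985), 21--39.
\bibitem{De} C.~Debord, Longitudinal smoothness of the holonomy groupoid, \emph{C. R. Math. Acad. Sci. Paris} \textbf{351} (2013), 613--616.
\bibitem{Fe} R.~L.~Fernandes, Lie algebroids, holonomy and characteristic classes, \emph{Adv. Math.} \textbf{170} (2002), 119--179.
\bibitem{FL} S.-R.~Fischer and C.~Laurent-Gengoux, A classification of neighborhoods around leaves of a singular foliation, arXiv:2401.05966.
\bibitem{Ho} G.~Hochschild, \emph{The Structure of Lie Groups}, Holden-Day, 1965.
\bibitem{LLR} C.~Laurent-Gengoux, R.~Louis and L.~Ryvkin, An invitation to singular foliations, arXiv:2407.14932.
\bibitem{LR} C.~Laurent-Gengoux and L.~Ryvkin, The neighborhood of a singular leaf, \emph{J. \'Ec. polytech. Math.} \textbf{8} (2021), 1037--1064.
\bibitem{MRS} M.~de Melo, L.~Ribeiro dos Santos and I.~Struchiner, Reeb stability for singular Riemannian foliations, arXiv:2611.33609.
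\bibitem{MZ} P.~Monnier and N.~T.~Zung, Levi decomposition for smooth Poisson structures, \emph{J. Differential Geom.} \textbf{68} (2004), 347--395.
\bibitem{Th} W.~Thurston, A generalization of the Reeb stability theorem, \emph{Topology} \textbf{13} (1974), 347--352.
\bibitem{Zu} N.~T.~Zung, Proper groupoids and momentum maps: linearization, affinity, and convexity, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{39} (2006), 841--869.
\end{thebibliography}

\end{document}
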